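# The $(p,q)$-Gromov–Wasserstein distance between high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact values of the Gromov–Wasserstein distance $d_{\mathrm{GW}p,q}$ between spheres of different dimensions are known for two choices of metric and exponents, both of which make the loss quadratic. We prove that for all $1\le q<p<\infty$, and for both the geodesic and the Euclidean metric, the equatorial coupling is the unique optimal coupling between $\mathbb S^m$ and $\mathbb S^n$, up to isometry, whenever $n>m\ge m_0(p,q)$. In particular, this determines the usual $p$-Gromov–Wasserstein distance between high-dimensional round spheres for every $1<p<\infty$. The restriction on $m$ is necessary: for the geodesic metric and $q=1$, the equatorial coupling is optimal in all dimensions only when $p=2$. One ingredient is a sharp convex-order inequality for low-rank approximation of the inner product, which we derive from Gromov's waist theorem.

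## 1. Introduction

The Gromov–Wasserstein distance compares two metric measure spaces by searching for the coupling that distorts distances least [Mém11, Stu12]. The search is a non-convex quadratic problem, and its solution is known for very few pairs of spaces. Spheres are the natural first test.

For $1\le p,q<\infty$ and a coupling $\gamma$ between metric measure spaces $X$ and $Y$, put
$$\operatorname{dis}_{p,q}(\gamma)=\Big(\iint|d_X^q(x,x')-d_Y^q(y,y')|^{p/q}\,d\gamma\,d\gamma\Big)^{1/p},\qquad d_{\mathrm{GW}p,q}(X,Y)=\tfrac12\inf_\gamma\operatorname{dis}_{p,q}(\gamma).$$
The case $q=1$ is the distance of [Mém11].

Let $\mathbb S^n_G$ and $\mathbb S^n_E$ be the unit sphere with its uniform measure and the metric $\mathsf d(\langle y,y'\rangle)$, where $\mathsf d(s)=\arccos s$ and $\mathsf d(s)=\sqrt{2-2s}$ respectively. For $n>m$, write $y=(y_A,y_B)\in\mathbb R^{m+1}\times\mathbb R^{n-m}$. The *equatorial coupling* $\gamma_{m,n}$ is the law of $(y_A/|y_A|,y)$ for $y$ uniform on $\mathbb S^n$.

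Arya, Auddy, Clark, Lim, Mémoli and Packer [AAC+] proved that $\gamma_{m,n}$ is optimal for Euclidean spheres when $(p,q)=(4,2)$. Their Question 2 asks about other exponents and about the geodesic metric. Nguyen [Ngu26] recently proved optimality for geodesic spheres when $(p,q)=(2,1)$. Both results have $p=2q$, where expanding the square turns the problem into the maximization of a correlation. We know of no earlier exact result with $p\neq2q$ and $1\le m<n$.

**Theorem 1 (Main Theorem).** *Let $1\le q<p<\infty$ and $\bullet\in\{E,G\}$. There is $m_0=m_0(p,q)$ such that, for all $n>m\ge m_0$, the coupling $\gamma_{m,n}$ is optimal for $d_{\mathrm{GW}p,q}(\mathbb S^m_\bullet,\mathbb S^n_\bullet)$, and every optimal coupling is its image under an isometry of $\mathbb S^n$. In particular,*
$$d_{\mathrm{GW}p,q}(\mathbb S^m_\bullet,\mathbb S^n_\bullet)=\frac12\Big(\mathbb E\Big|\mathsf d(s)^q-\mathsf d\Big(RR's+\sqrt{(1-R^2)(1-R'^2)}\,\tilde s\Big)^q\Big|^{p/q}\Big)^{1/p}.$$
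*Here $s,\tilde s,R,R'$ are independent, $s$ and $\tilde s$ are first coordinates of uniform points of $\mathbb S^m$ and $\mathbb S^{n-m-1}$, and $R,R'\ge0$ satisfy $R^2,R'^2\sim\mathrm{Beta}(\frac{m+1}2,\frac{n-m}2)$.*

The threshold does not depend on $n$. Thus the theorem covers consecutive spheres as well as spheres whose dimensions are arbitrarily far apart. Our proof does not give an explicit value of $m_0$. At the endpoint $p=q$ we obtain sharp asymptotics, but not exact optimality.

**Theorem 2.** *Let $1\le q\le p<\infty$, and put $r=p/q$, $\tau_G=q(\pi/2)^{q-1}$ and $\tau_E=q2^{q/2-1}$. As $m\to\infty$, uniformly in $n>m$,*
$$d_{\mathrm{GW}p,q}(\mathbb S^m_\bullet,\mathbb S^n_\bullet)\sim\frac12\Big(\frac{2\tau_\bullet}{\sqrt{mn}}\Big)^{1/q}\left[\frac{\Gamma(\frac{r+1}2)\,\Gamma(\frac{n-m+r}2)}{\sqrt\pi\,\Gamma(\frac{n-m}2)}\right]^{1/p}.$$

For example, $d_{\mathrm{GW}1,1}(\mathbb S_G^m,\mathbb S_G^{m+1})\sim1/(\pi m)$.

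When $n/m$ is close to $1$, both theorems rest on an inequality that holds in every dimension.

**Theorem 3.** *Let $n>m$, and let $(x,y)$ be an integrable random vector in $\mathbb R^{m+1}\times\mathbb R^{n+1}$ with $y$ rotationally invariant. Let $(x',y')$ be an independent copy. Then, for every even convex $f:\mathbb R\to\mathbb R$,*
$$\mathbb Ef\big(\langle y,y'\rangle-\langle x,x'\rangle\big)\ge\mathbb Ef\big(\langle y_B,y_B'\rangle\big).$$

Equality holds for $x=y_A$. Hence the coordinate projection solves the inner-product Gromov–Wasserstein problem between standard Gaussians for every even convex loss. The quadratic case is contained in [DDS22].

Finally, Theorem 1 fails without a lower bound on $m$.

**Theorem 4.** *(a) If $1\le p<\infty$ and $p\ne2$, then for all large $n$ the coupling $\gamma_{1,n}$ is not optimal for $d_{\mathrm{GW}p,1}(\mathbb S^1_G,\mathbb S^n_G)$.*

*(b) Fix $m\ge1$, $q$ and $\bullet$. For every sufficiently large $p$, the coupling $\gamma_{m,n}$ is not optimal when $n$ is large. In particular, $m_0(p,q)\to\infty$ as $p\to\infty$.*

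#### Ideas behind the proof of Theorem 1 and related work

When $n=O(m)$, we first show that an optimal coupling is close to an equatorial one. For $n/m\to1$ this follows from Theorem 3. If $n/m$ stays away from $1$, it follows from the Sarmanov–Bratoeva classification of Lancaster laws with Gaussian marginals [SB67]. We then prove a local coercivity estimate, uniform in the dimension, which upgrades closeness to equality.

When $n/m\to\infty$, all couplings have the same distortion to leading order. There we expand the loss in spherical harmonics and use entropy estimates to control every term except the first.

The proof of Theorem 3 follows the classical use of the Borsuk–Ulam theorem to bound Kolmogorov widths (see [Pin85]), with the waist theorem [Gro03, Mem11, AK18] in its place. The normalization in Section 2.2 is the change of coordinates of [Vay20, AAC+]. Lemma 2.1 is a form of two-point symmetrization [BT76], which also underlies [Ngu26]. Appendix A.3 adapts the level-$l$ inequalities of Boolean analysis [O'D14].

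#### Other related work

The Gromov–Hausdorff distance between spheres is studied in [LMS23] and was determined for consecutive spheres in [KLM26]. The optimal correspondences in that problem are not equatorial.

#### Organization of the Paper

Section 2 proves Theorems 1–3, and Section 3 proves Theorem 4. Section 4 lists open questions. Three technical lemmas are proved in Appendix A.

### 1.1. Notation and Terminology

Put
$$M=m+1,\quad N=n+1,\quad k=n-m,\quad\alpha=\frac MN,\quad\theta=\frac kN,\quad\sigma^2=\frac\theta M=\frac1M-\frac1N.$$
Let $r=p/q$ and $c(z)=|z|^r$, and let $\mathcal N$ be a standard Gaussian variable. For $r>1$, set $\beta=\mathbb Ec''(\mathcal N)=\mathbb E\,\mathcal Nc'(\mathcal N)$. The letters $C$ and $\kappa$ denote large and small positive constants, and $P^*$ is the exponent conjugate to $P$.

The function $h=(\mathsf d(0)^q-\mathsf d^q)/\tau_\bullet$ is increasing, with $h(0)=0$ and $h'(0)=1$. Moreover, $h(\langle x,x'\rangle)$ is Lipschitz in each variable on the sphere. Writing $h[a,a']$ for the divided difference, we have
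$$\kappa(1-|a|)^C\le h[a,a']\le C(1-|a|)^{-1},\qquad|h^{(i)}(a)|\le C_i(1-|a|)^{-i}.\tag{1}$$

Given a coupling $\gamma$, let $\omega=(x,y)$ and $\omega'=(x',y')$ be independent with law $\gamma$. We write $\mathbb E'$ and $\mathbb P'$ for integration in $\omega'$ alone. Define
$$R=|y_A|,\quad u=\frac{y_A}R,\quad U=\sqrt M\,u,\quad g=\frac{y_B}{\sqrt\theta},\quad\xi=\frac g{|g|},\quad v=x-u,\quad V=\frac v{\sqrt\theta},$$
and their primed versions likewise. Put $\bar R=\mathbb ER$. For an event $T$, write $V_T=V1_T$ and $v_T=v1_T$. Thus $\gamma=\gamma_{m,n}$ exactly when $v=0$ almost surely.

The variables $R,u,\xi$ are independent, and $\mathbb P(|R-\sqrt\alpha|>a)\le Ce^{-\kappa Na^2}$. In particular, the set
$$\mathcal G=\{R\ge(1-M^{-1/4})\sqrt\alpha\}\quad\text{satisfies}\quad\mathbb P(\mathcal G^c)\le Ce^{-\kappa\sqrt M}.$$
As $M\to\infty$, every fixed positive or negative moment of $R/\sqrt\alpha$ stays bounded. So does every fixed moment of $|g|$ of order greater than $-k$.

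If $f$ lies in the space $\mathcal H_l$ of spherical harmonics of degree $l$ on any sphere, and $Q\ge2$, then
$$\|f\|_Q\le\min\big\{(Q-1)^{l/2},(\dim\mathcal H_l)^{1/2-1/Q}\big\}\|f\|_2.\tag{2}$$
The first bound is hypercontractivity [Bec92], and the second follows from $\|f\|_\infty^2\le\dim\mathcal H_l\,\|f\|_2^2$. Minkowski's inequality extends (2) to Hilbert-valued $f$. By duality from the case $l=1$, if $z$ is uniform on $\mathbb S^{d-1}$ and $f$ is any jointly distributed random vector, then
$$\|\mathbb Ef\otimes z\|_F\le C_P\,d^{-1/2}\|f\|_P\qquad(P>1).\tag{3}$$

Let $a_j=\dim\mathcal H_j(\mathbb S^m)$ and $d_l=\dim\mathcal H_l(\mathbb S^n)$. Let $\mathbf Y_j(x)$ and $\mathbf Y_l(y)$ be the vectors formed by orthonormal bases of these spaces. The orthonormal polynomials for the laws of $\langle x,x'\rangle$ and $\langle y,y'\rangle$ are given by
$$\varphi_j(\langle x,x'\rangle)=a_j^{-1/2}\langle\mathbf Y_j(x),\mathbf Y_j(x')\rangle,\qquad\psi_l(\langle y,y'\rangle)=d_l^{-1/2}\langle\mathbf Y_l(y),\mathbf Y_l(y')\rangle.\tag{4}$$

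## 2. Optimality of the Equatorial Coupling

### 2.1. Preliminaries

Set
$$s=\langle x,x'\rangle,\quad s_0=\langle u,u'\rangle,\quad s_1=\langle x,u'\rangle,\quad s_2=\langle u,x'\rangle,\quad t=\langle y,y'\rangle.$$
We will repeatedly use
$$s_0-t=(1-RR')s_0-\langle y_B,y_B'\rangle,\qquad1-RR'\asymp\theta(|g|^2+|g'|^2).\tag{5}$$
The normalized distance errors of $\gamma$ and $\gamma_{m,n}$, and their linearizations, are
$$Z=\frac{h(s)-h(t)}\sigma,\quad Z_0=\frac{h(s_0)-h(t)}\sigma,\quad\bar Z=\frac{s-t}\sigma,\quad\bar Z_0=\frac{s_0-t}\sigma.$$
Since $\operatorname{dis}_{p,q}^p(\gamma)=(\tau_\bullet\sigma)^r\,\mathbb Ec(Z)$, the quantity to study is
$$J=\mathbb E[c(Z)-c(Z_0)].$$

Optimal couplings exist by compactness. If Theorem 1 fails, there is therefore a sequence of dimensions with $m\to\infty$, together with couplings satisfying $J\le0$ that are not isometric images of $\gamma_{m,n}$. Passing to a subsequence, we may assume that $k$ is constant or tends to infinity, and that we are in one of three regimes:
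$$\text{(I) }\alpha\to1,\qquad\text{(II) }\lim\alpha\in(0,1),\qquad\text{(III) }\alpha\to0.$$
We will prove that $J>0$ eventually. All limits are taken along the sequence, and all assertions concern its sufficiently late terms. Constants may depend on the sequence, but not on the term. Unless stated otherwise, $r>1$.

Put $D=Z-Z_0$ and $\Delta=\bar Z-\bar Z_0$. Also put
$$X=\frac{h(s_1)-h(s_0)}\sigma,\qquad X'=\frac{h(s_2)-h(s_0)}\sigma,\qquad Y'=\frac{h(s)-h(s_1)}\sigma,$$
so that $D=X+Y'$. The convex function $B(z)=c(Z_0+z)-c(Z_0)-c'(Z_0)z$ satisfies
$$B(z)\asymp(|Z_0|+|z|)^{r-2}z^2,\qquad B(z+z')\ge(1-\epsilon)B(z)-C\epsilon^{-r-2}B(z')\quad(0<\epsilon\le1).\tag{6}$$
For the second inequality, use convexity and $|zB'(z)|\le CB(z)$ if $|z'|\le\kappa\epsilon|z|$. Otherwise its right side is nonpositive.

We can now split the excess distortion as $J=2\,\mathbb EL+\mathbb E\,\square$, where
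$$L(\omega)=\mathbb E'[c(Z_0+X)-c(Z_0)],\qquad\square=c(Z)-c(Z_0+X)-c(Z_0+X')+c(Z_0).$$

**Lemma 2.1.** *Fix $\omega$ and $y_B'$. Then*
$$\mathbb E_{u'}[c(Z_0+X)-c(Z_0)]=\tfrac12\,\mathbb E_{u'}\big[RR'\langle V,U'\rangle^2\mathcal A\big]\ge0,$$
*where $\mathcal A$ is the average of $c''\big(\frac{h(a)-h(a')}\sigma\big)h'(a)h'(a')$ over $a\in[s_0,s_1]$ and $a'\in RR'[s_0,s_1]+\langle y_B,y_B'\rangle$.*

*Proof.* Applied to $u'$, the reflection exchanging $x$ and $u$ preserves its law and exchanges $s_0$ with $s_1$. Averaging the integrand with its reflected version gives half the alternating sum of $c((h(a)-h(a'))/\sigma)$ over the corners of the rectangle. Write this sum as the integral of the mixed derivative. ∎

Fix an even smooth function $\chi$ with $1_{[-1/8,1/8]}\le\chi\le1_{[-1/4,1/4]}$. The next lemma, proved in Appendix A.1, disposes of very unlikely pairs.

**Lemma 2.2.** *Let $\zeta=1-1_{\mathcal G\times\mathcal G}$ in regimes I and II, and let $\zeta=1-\chi(t)$ in regime III. For every fixed $K$, we have $\mathbb E[\zeta\,\square]\ge-N^{-K}\mathbb E[R|v|^2]$.*

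### 2.2. A change of coordinates

Applying an orthogonal map to $y$ does not change $J$. By polar decomposition, we can arrange that $\mathbb E\,x\otimes y_B=0$ and that $\Sigma=\mathbb E\,x\otimes y_A$ is symmetric and positive semidefinite. We call this *standard position*.

**Lemma 2.3.** *Let $\gamma$ be in standard position, let $\mathbb P(T)\to1$, and fix $P>1$. The matrices*
$$\mathsf A:=\mathbb E\,v\otimes u,\qquad\mathsf A^\top,\qquad\mathbb E\,v_T\otimes u,\qquad\bar R^{-1}\mathbb E\,v\otimes y_A,\qquad-\tfrac12\mathbb E\,v_T\otimes v_T$$
*have Frobenius norm $O(M^{-1/2}\|v\|_P)$ and agree up to $o(M^{-1/2}\|v\|_P)$. Moreover,*
$$M\|\mathsf A\|_F^2\le\tfrac12\mathbb E|v_T|^2+o(\|v\|_P^2).$$

*Proof.* The vectors $x$ and $u$ have the same covariance, so $\mathsf A+\mathsf A^\top=-\mathbb E\,v\otimes v$. The matrix $\mathsf A_1=\bar R^{-1}\mathbb E\,v\otimes y_A=\Sigma/\bar R-I/M$ is symmetric. For $1<P_0<P$, both $(R/\bar R-1)v$ and $v1_{T^c}$ have $L^{P_0}$ norm $o(\|v\|_P)$. Applying (3) with $z=u$ and $z=x$ proves the first assertion.

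Since $-\mathsf A_1\preceq I/M$, it follows that
$$\|\mathsf A_1\|_F^2=\tfrac12\langle-\mathsf A_1,\mathbb E\,v_T\otimes v_T\rangle+o(\|v\|_P^2/M)\le\tfrac1{2M}\mathbb E|v_T|^2+o(\|v\|_P^2/M).\qquad∎$$

### 2.3. The proof of Theorem 3

We use the waist theorem for odd maps [AK18, Theorem 4.1]: *if $\Phi:\mathbb S^{N-1}\to\mathbb R^M$ is odd and continuous, then for every $\epsilon>0$ the $\epsilon$-neighborhood of $\Phi^{-1}(0)$ has at least the volume of the $\epsilon$-neighborhood of a great $\mathbb S^{N-M-1}$.*

By approximation, we may assume that $f$ is Lipschitz and $C^1$. The function $\Psi(\rho)=\mathbb Ef(\rho y_1)$ is continuous and nondecreasing on $[0,\infty)$. Put $\phi(\omega)=\mathbb E'f(\langle y,y'\rangle-\langle x,x'\rangle)$, and note that $\phi\ge\Psi(0)$.

For $\rho>0$, let $W_\rho\subset\mathbb S^{N-1}$ be the zero set of the odd continuous map
$$e\longmapsto\mathbb E'\big[f'(\rho\langle e,y'\rangle)\,x'\big].$$
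By rotational invariance, $\mathbb E'[f'(\rho\langle e,y'\rangle)y']=\Psi'(\rho)e$. For $e\in W_\rho$, the tangent line inequality for $f$ at $\rho\langle e,y'\rangle$ therefore gives
$$\phi(\omega)\ge\Psi(\rho)+\Psi'(\rho)\big(\langle y,e\rangle-\rho\big).$$
Conditioning on $|y|$ and applying the waist theorem, we obtain
$$\mathbb P\big(\phi\ge\Psi(\rho)\big)\ge\mathbb P\Big(\max_{e\in W_\rho}\langle y,e\rangle>\rho\Big)\ge\mathbb P(|y_B|>\rho).$$
Hence $\mathbb E\phi\ge\mathbb E\Psi(|y_B|)=\mathbb Ef(\langle y_B,y_B'\rangle)$. ∎

### 2.4. Optimal couplings are nearly equatorial

**Proposition 2.4.** *Consider any sequence of couplings in regime I or II. If $r\ge1$, then $\liminf J\ge0$. If $r>1$ and $J\le0$, then $\|V\|_r\to0$ in standard position.*

*Proof.* Outside an event of probability $Ce^{-\kappa\sqrt M}$, we have $|s|,|s_0|,|t|\le M^{-1/4}$. Thus $\mathbb E|Z|^r=(1+o(1))\mathbb E|\bar Z|^r+o(1)$, and likewise for $Z_0$. We may pass to further subsequences freely.

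*Regime II.* By (4) and Bessel's inequality,
$$0\le\mathbb E\,\varphi_j(s)\psi_l(t)=\frac{\|\mathbb E\,\mathbf Y_j(x)\otimes\mathbf Y_l(y)\|_F^2}{\sqrt{a_jd_l}}\le\frac{\min(a_j,d_l)}{\sqrt{a_jd_l}}.$$
Let $(\mathcal S,\mathcal T)$ be a limit in law of $(\sqrt Ms,\sqrt Nt)$, and write $\alpha,\theta$ also for their limits. The marginals are standard Gaussian. For the normalized Hermite polynomials, the display gives $\mathbb EH_j(\mathcal S)H_l(\mathcal T)=\rho_j\delta_{jl}$ with $0\le\rho_j\le\alpha^{j/2}$.

The theorem of [SB67] says that such a law is a mixture of standard bivariate Gaussians, and that $\rho_j=\mathbb E\rho^j$ for the random correlation $\rho\in[-1,1]$. The bounds on $\rho_j$ force $|\rho|\le\sqrt\alpha$. So $\bar Z$ converges, with all moments, to a mixture of centered Gaussians of variance
$$(1+\alpha-2\sqrt\alpha\rho)/\theta\ge1.$$
By (5), $\bar Z_0$ converges to $\mathcal N$. This proves $\liminf J\ge0$.

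If $J\le0$, then $\rho=\sqrt\alpha$ almost surely, so $\sqrt{MN}\|\Sigma\|_F^2\to\sqrt\alpha$. Since $0\preceq\Sigma\preceq(MN)^{-1/2}I$,
$$\tfrac12\mathbb E[R|v|^2]=\bar R-\operatorname{tr}\Sigma\le\bar R-\sqrt{MN}\|\Sigma\|_F^2\to0.$$
As $V$ is bounded in this regime, $\|V\|_r\to0$.

*Regime I.* Put $Z_*=\langle y_B,y_B'\rangle/\sigma$. It converges in law with all moments, and $\bar Z_0+Z_*\to0$ in every $L^P$ by (5). Theorem 3 now gives $\liminf J\ge0$.

Suppose that $r>1$ and $J\le0$. By Theorem 3, the $1$-Lipschitz functions
$$a\longmapsto\mathbb E(|\bar Z|-a)_+-\mathbb E(|Z_*|-a)_+$$
are nonnegative on $(0,\infty)$. Their integrals against $c''(a)\,da$ equal $\mathbb E|\bar Z|^r-\mathbb E|Z_*|^r$, which tends to $0$. So these functions tend to $0$ pointwise. Consequently $|\bar Z|$ and $|Z_*|$ have the same limit law, and $|\bar Z|^r$ is uniformly integrable.

Put $\tilde v=x-y_A$ and
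$$\tilde\Delta=\bar Z+Z_*=\sigma^{-1}\big(\langle\tilde v,x'\rangle+\langle y_A,\tilde v'\rangle\big).$$
A direct computation gives
$$\sigma\,\mathbb E'[\tilde\Delta\,(x'+y_A')]=(\Sigma+I/M)\tilde v+\sigma^2y_A.$$
Since $\Sigma\succeq0$, inequality (3) implies
$$\|\tilde v\|_r\le C\sqrt\theta\,\|\tilde\Delta\|_r+\theta.\tag{7}$$
In particular, $\|\tilde v\|_r\le C\sqrt\theta$.

Fix a large $\Lambda$, and let $E=\{|\tilde v|\le\Lambda\sqrt\theta\}$, so that $\mathbb P(E^c)\le C/\Lambda$. On $E\times E$, the variable $\bar Z$ is bounded in $L^4$. Its convergence in law therefore gives $\limsup\mathbb E1_{E\times E}\bar Z^2\le\lim\mathbb EZ_*^2$. Furthermore,
$$\mathbb E1_{E\times E}\tilde\Delta Z_*\le\sigma^{-2}\|\mathbb E1_E\,x\otimes y_B\|_F^2=\sigma^{-2}\|\mathbb E1_{E^c}(\tilde v+y_A)\otimes y_B\|_F^2\le C\Lambda^{-\kappa}.$$
The last step applies (3) with $z=y$ and $1<P<r$ to $\tilde v1_{E^c}$ and to $y_B1_{E^c}$.

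Since $\tilde\Delta^2=\bar Z^2-Z_*^2+2\tilde\Delta Z_*$, we get $\limsup\mathbb E1_{E\times E}\tilde\Delta^2\le C\Lambda^{-\kappa}$. Thus $\tilde\Delta\to0$ in probability, and hence in $L^r$. Finally, (7) and $|u-y_A|\le|y_B|^2$ give $\|V\|_r\to0$. ∎

*Proof of Theorem 2.* It suffices to consider sequences in the three regimes. In regimes I and II, the minimum of $\mathbb E|Z|^r$ is $\mathbb E|Z_0|^r+o(1)$ by Proposition 2.4. In regime III we have $t/\sigma\to0$ in every $L^P$, so $\mathbb E|Z|^r\to\mathbb E|\mathcal N|^r$ for all couplings. By (5), the minimum is in every case
$$\mathbb E|\mathcal N|^r\cdot k^{-r/2}\,\mathbb E|\mathcal N_k|^r+o(1),$$
where $\mathcal N_k$ is standard Gaussian in $\mathbb R^k$. Now substitute $\mathbb E|\mathcal N_k|^r=2^{r/2}\Gamma(\frac{k+r}2)/\Gamma(\frac k2)$ and $\sigma^2=k/(MN)$. ∎

### 2.5. The proof of Theorem 1 for comparable dimensions

In this section we are in regime I or II. Define $b,\hat b>0$ by
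$$b^2=\mathbb E'\bar Z_0^2=\theta^{-1}\mathbb E'(1-RR')^2+\alpha|g|^2\asymp\theta+|g|^2,$$
$$\hat b^2=\sigma^{-2}\mathbb E'(s_1-t)^2=\theta^{-1}\big(1+\alpha-2\bar R\langle x,y_A\rangle\big)=b^2+\bar RR|V|^2.$$

We write $\Xi$ for any nonnegative function of $(\omega,\omega')$ such that $\sup_\omega\mathbb E'\Xi^P$ stays bounded for each fixed $P$. We write $\Xi'$ when the roles of $\omega$ and $\omega'$ are exchanged. Since $x$ and $u$ are both uniform, (1) and (5) give
$$|Z_0|\le\min(b\Xi,b'\Xi'),\quad|X|\le|V|\Xi,\quad|Y'|\le|V'|\Xi',\quad|D|+|\Delta|\le|V|\Xi+|V'|\Xi'.\tag{8}$$

**Measuring the distance from $\gamma_{m,n}$.** For each $\omega\in\mathcal G^c$, the following hold simultaneously with $\mathbb P'$-probability at least $\frac12$:
$$R'\ge\kappa,\qquad|\langle V,U'\rangle|\ge|V|/10,\qquad|s_0|,|s_1|,|t|\le1/10,\qquad|s_0-t|\ge N^{-2}.$$
On this event, $\mathcal A\ge N^{-C}$ in Lemma 2.1. Hence $L\ge N^{-K_0}R|v|^2$ on $\mathcal G^c$ for some constant $K_0$. Set
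$$\ell=(b+|V|)^{r-2}|V|^2\ \text{ on }\mathcal G,\qquad\ell=N^{-K_0}R|v|^2\ \text{ on }\mathcal G^c,\qquad\mathcal L=\mathbb E\ell.$$
For our sequence, $\mathcal L>0$ in every position. We have $\mathbb E[R|v|^2]\le N^C\mathcal L$, and Hölder's inequality gives
$$\|v1_{\mathcal G^c}\|_P^2\le N^{-K}\mathcal L\qquad\text{for all fixed }K\text{ and }1\le P<2.\tag{9}$$
Our goal is to prove $J\ge\kappa\mathcal L$.

**Choice of position.** If $k\to\infty$, we use standard position. If $k$ is constant, we instead apply to $y$ an orthogonal map that minimizes $\mathbb E\hat b^r$.

In both cases $\|V\|_r\to0$. In the first case this is Proposition 2.4. In the second, comparison with standard position gives $\mathbb E(\hat b^r-b^r)\to0$. Since $\hat b^r-b^r\asymp\ell$ on $\mathcal G$, the claim follows, using Hölder's inequality if $r<2$.

**Typical points.** Choose $\eta_0\to0$ with $\mathbb P(|V|>\eta_0)\to0$. Let $T$ consist of those $\omega\in\mathcal G$ for which $|V|\le\eta_0$ and
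$$\big||g|-1\big|\le k^{-1/4}\ \text{ if }k\to\infty,\qquad\eta\le|g|\le1/\eta\ \text{ if }k\text{ is constant}.$$
In the second case, $\eta\to0$ is chosen by a diagonal argument. It decreases so slowly that $b/|g|\to1$ and $|V|/b\to0$ uniformly on $T$, and that the finitely many errors below which are $o(\mathbb E|V_T|^2)$ for each fixed $\eta$ are $o(\mathcal L)$.

Then $\mathbb P(T)\to1$, and
$$\mathcal L_T:=\mathbb E\,|g|^{r-2}|V_T|^2=(1+o(1))\,\mathbb E1_T\ell.$$
Put $H=\mathcal G\setminus T$.

**Decomposition of $J$.** Apply Lemmas 2.1 and 2.2 to the pairs outside $\mathcal G\times\mathcal G$. This gives
$$J\ge\mathbb E1_{\mathcal G\times\mathcal G}[c'(Z_0)D+B(D)]+\mathbb E1_{\mathcal G^c}\ell-o(\mathcal L).$$
By (1), $D=h'(s_0)\Delta+O(\sigma(1-|s_0|)^{-2}\Delta^2)$. By (8) and the bound $b+|V|\le C\theta^{-1/2}$, the contribution of this remainder to the linear term is at most
$$C\sigma\,\mathbb E1_{\mathcal G}b^{r-1}|V|^2\le CM^{-1/2}\mathcal L.$$

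Put $F=c'(Z_0)h'(s_0)$ and $\lambda(y)=\sqrt{\theta M}\,\mathbb E'[1_{\mathcal G}(y')Fs_0]$. We have $\sigma\Delta=\langle v,u'\rangle+\langle u,v'\rangle+\langle v,v'\rangle$ and $\langle v,u\rangle=-|v|^2/2$. Also, $\mathbb E'[1_{\mathcal G}(y')Fu']$ is parallel to $u$. Since $B\ge0$, we obtain
$$J\ge\mathcal R+\mathcal Q+\mathbb E1_{\mathcal G^c}\ell-o(\mathcal L),\tag{10}$$
where
$$\mathcal R=2\,\mathbb E1_{H\times T}B(D)-\mathbb E\lambda|V_H|^2,$$
$$\mathcal Q=\mathbb E1_{T\times T}B(D)-\mathbb E\lambda|V_T|^2+\sqrt{\theta M}\,\mathbb EF\langle V_{\mathcal G},V_{\mathcal G}'\rangle.$$

In regime I, $\sqrt\theta\,b\to0$ uniformly on $\mathcal G$. Since $|\lambda|\le C\sqrt\theta\,b^{r-1}$, it follows that
$$|\lambda||V|^2\le C(\sqrt\theta\,b)^{\min(1,r-1)}\ell=o(\ell)\quad\text{uniformly on }\mathcal G\text{ in regime I}.\tag{11}$$

By (10), the next two lemmas give $J\ge\kappa\mathcal L>0$, which is the desired contradiction.

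**Lemma 2.5.** $\mathcal R\ge\kappa\,\mathbb E1_H\ell-o(\mathcal L)$.

*Proof.* Let $\mathcal F=\{\omega'\in T,\ b'\le1/\epsilon,\ |Z_0|\ge\epsilon b\}$. We claim that, for some fixed $\epsilon>0$ and all $\omega\in\mathcal G$,
$$2(1-\epsilon)\,\mathbb E'1_{\mathcal F}B(X)-\lambda|V|^2\ge\epsilon\ell.\tag{12}$$
Otherwise (12) fails along a subsequence, at points $\omega$ with $V\ne0$ and with $\epsilon\to0$. We show that, along a further subsequence, the left side divided by $\ell$ has positive lower limit.

*Regime I.* We first check that $|Z_0|/b$ is tight in $(0,\infty)$ under $\mathbb P'$.

- If $|y_B|=O(\theta)$, then $b\asymp\sqrt\theta$. By (5), the density of $\bar Z_0$ given $y_B'$ is at most $C/(\sqrt\theta|g'|^2)$.
- If $|y_B|/\theta\to\infty$, the first term in (5) is negligible, and $\bar Z_0/|g|$ converges in law to $\mathcal N$.

Also $X/|V|$ converges in law to $\mathcal N$. Hence $\mathbb P'(\mathcal F)\to1$, and $B(X)/\ell$ is tight in $(0,\infty)$. Together with (11), this gives a positive lower limit.

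*Regime II.* Here $\ell\asymp|V|^2$. We may assume that $|V|\to\nu$, that $R\bar R\to\varrho>0$, and that $(Z_0,X/|V|)$ converges in law. By (5), the limit $(\mathcal Z,\mathcal X)$ is centered Gaussian, with
$$\mathbb E\mathcal Z^2>0,\qquad\mathbb E\mathcal X^2=1,\qquad\mathbb E\mathcal Z\mathcal X=-\tfrac\nu2(1-\varrho).$$
Gaussian integration by parts gives $\lambda\to(1-\varrho)\mathbb Ec''(\mathcal Z)$. By Fatou's lemma, the lower limit of the left side of (12) divided by $|V|^2$ is at least
$$\varrho\,\mathbb Ec''(\mathcal Z)\ \text{ if }\nu=0,\qquad2\nu^{-2}\,\mathbb E[c(\mathcal Z+\nu\mathcal X)-c(\mathcal Z)]\ \text{ if }\nu>0.$$
Both are positive, since $\operatorname{Var}(\mathcal Z+\nu\mathcal X)=\operatorname{Var}\mathcal Z+\varrho\nu^2$. This proves (12).

By (6), $B(D)\ge(1-\epsilon)B(X)-C_\epsilon B(Y')$. By (8), on $\mathcal F$ we have $B(Y')\le\ell'\Xi'$ if $r\ge2$, and $B(Y')\le C_\epsilon b^{r-2}\ell'\Xi'$ if $r<2$. In the latter case, $b^{r-2}$ is bounded in $L^{1+\kappa}$. Integrating first in $\omega$ and using $\mathbb P(H)\to0$, we get $\mathbb E[1_H(\omega)1_{\mathcal F}B(Y')]=o(\mathcal L)$. The lemma now follows from (12). ∎

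**Lemma 2.6.** $\mathcal Q\ge\kappa\mathcal L_T-o(\mathcal L)$.

The proof uses two kernel estimates, established in Appendix A.2. Put
$$\Delta_T=\sigma^{-1}\big(\langle v_T,u'\rangle+\langle u,v_T'\rangle+\langle v_T,v_T'\rangle\big).$$
This equals $\Delta$ on $T\times T$ and satisfies $|\Delta_T|\le|V_T|\Xi+|V_T'|\Xi'$.

**Lemma 2.7.** *Suppose that $k\to\infty$.*

*(a) For each $P>1$, we have $\sqrt{\theta M}\,\mathbb E(F-\beta\bar Z_0)\langle V,V'\rangle=o(\|V\|_P^2)$.*

*(b) In regime II, for each even $w\in C_c(\mathbb R)$, we have $\mathbb E\,w(\bar Z_0)\Delta_T^2=\mathbb Ew(\mathcal N)\,\mathbb E\Delta_T^2+o(\mathcal L_T)$.*

*Proof of Lemma 2.6.* By Cauchy–Schwarz, a set of pairs whose conditional probability is at most $\epsilon$, both given $\omega\in T$ and given $\omega'\in T$, contributes at most $C\sqrt\epsilon\,\mathbb E|V_T|^2$ to $\mathbb E\Delta_T^2$. In addition, (8) shows that the pairs in $T\times T$ with $|D|>\epsilon$ contribute at most $C\epsilon^{-2}\mathbb E|V_T|^4=o(\mathbb E|V_T|^2)$.

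Now write
$$B(D)=h[s_0,s]^2\Delta^2\int_0^1(1-a)\,c''(Z_0+aD)\,da.$$
Given either point in $T$, we have $h[s_0,s]\to1$ and $Z_0-\bar Z_0\to0$ in probability, uniformly. If $k$ is constant, then also $\bar Z_0+\sqrt k\langle g,g'\rangle\to0$ in the same sense, for fixed $\eta$. It follows that
$$\mathbb E1_{T\times T}B(D)\ge\tfrac12\,\mathbb E1_{T\times T}\,w\,\Delta^2-o(\mathcal L)\tag{13}$$
for the following weights:

- if $k\to\infty$, the weight $w(\bar Z_0)$, for any fixed even $w\in C_c(\mathbb R)$ with $0\le w\le c''$;
- if $k$ is constant, the weight $w=(|g||g'|)^{r-2}\min\{c''(\sqrt k\langle\xi,\xi'\rangle),\Lambda\}$, for any fixed $\Lambda$.

**Case 1: $k\to\infty$.** Fix $1<P<\min(r,2)$. Then $(b+|V|)^{2-r}$ is bounded in $L^{P/(2-P)}$, so Hölder's inequality and (9) give $\|V\|_P^2\le C\mathcal L$.

Put $\mathsf q=\|\mathsf A\|_F^2/\sigma^2$. By Lemma 2.3, $\mathsf q\le\frac12\mathcal L_T+o(\mathcal L)$. With $\mathsf A_T=\mathbb E\,v_T\otimes u$ and $\mathsf C=\mathbb E\,v_T\otimes v_T$, we have
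$$\sigma^2\,\mathbb E\Delta_T^2=\tfrac2M\mathbb E|v_T|^2+2\operatorname{tr}\mathsf A_T^2+4\langle\mathsf A_T,\mathsf C\rangle+\|\mathsf C\|_F^2.$$
The same lemma therefore gives
$$\tfrac12\mathbb E\Delta_T^2=\mathcal L_T-\mathsf q+o(\mathcal L)\ge\tfrac12\mathcal L_T-o(\mathcal L).$$

By (9) and Lemmas 2.7(a) and 2.3, the last term of $\mathcal Q$ equals
$$\beta\sigma^{-2}\big(\|\mathsf A\|_F^2-\|\mathbb E\,v\otimes y\|_F^2\big)+o(\mathcal L)=\beta\theta\,\mathsf q+o(\mathcal L).$$
Moreover, $\lambda=\beta\theta+o(1)$ on $T$, by (11) and the computation in Lemma 2.5. Thus
$$\mathcal Q\ge\tfrac12\,\mathbb E\big(w(\bar Z_0)-\beta\theta\big)\Delta_T^2-o(\mathcal L).$$

In regime II, choose $w$ with $\mathbb Ew(\mathcal N)>\beta\lim\theta$ and apply Lemma 2.7(b).

In regime I, choose $w$ positive on $\{\epsilon\le|z|\le1/\epsilon\}$. The pairs with $\bar Z_0$ outside this set contribute at most $C\sqrt\epsilon\,\mathcal L_T$ to $\mathbb E\Delta_T^2$. Since $\theta\to0$, a small fixed $\epsilon$ gives the result.

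**Case 2: $k$ is constant.** We first extract orthogonality relations from the choice of position. Let $\Omega$ be an antisymmetric $N\times N$ matrix with $\|\Omega\|_F\le1$, and regard $\mathbb R^M$ as a subspace of $\mathbb R^N$. Minimality gives $\mathbb E\,\hat b^{r-2}\langle x,\Omega y\rangle=0$, and symmetry gives $\mathbb E\,b^{r-2}\langle u,\Omega y\rangle=0$. Put $z=(u-y)/\sqrt\theta$, so that $|z|\le Cb$. Then
$$\mathbb E\big\langle\hat b^{r-2}(z+V)-b^{r-2}z,\ \sqrt M\,\Omega y\big\rangle=0.$$

The second vector in this pairing has bounded moments. The first is

- $|g|^{r-2}(V+o(|V|))$ on $T$;
- $O((b+|V|)^{r-2}|V|)$ on $H$;
- $O(N^C|v|)$ on $\mathcal G^c$.

The weight $(b+|V|)^{r-2}$ is bounded in $L^{1+\kappa}$. So Cauchy–Schwarz, $\mathbb P(H)\to0$ and (9) yield
$$\mathbb E\,|g|^{r-2}\langle V_T,\sqrt M\,\Omega y\rangle=o(\sqrt{\mathcal L}),$$
uniformly in $\Omega$. Taking $\Omega$ in the upper diagonal block, and then in the off-diagonal blocks, gives
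$$\big\|\mathbb E|g|^{r-2}(V_T\otimes U-U\otimes V_T)\big\|_F+\big\|\mathbb E|g|^{r-2}V_T\otimes g\big\|_F=o(\sqrt{\mathcal L}).\tag{14}$$

Next we remove $H$ from the last term of $\mathcal Q$. By (8), $|F|$ is at most $(bb')^{(r-1)/2}$ times a variable with bounded moments. On $\mathcal G$, we have $b^{(r-1)/2}|V|\le\ell^{1/2}(b+|V|)^{1/2}$. For $1<P<2r/(r+1)$, this function has $L^P$ norm $O(\sqrt{\mathcal L})$ on $\mathcal G$ and $o(\sqrt{\mathcal L})$ on $H$. We may therefore replace $V_{\mathcal G}$ by $V_T$ at a cost $o(\mathcal L)$. We may then replace $F$ by $-c'(\sqrt k\langle g,g'\rangle)$, because the difference tends to $0$ in $L^2$.

In (13), the term $\sigma^{-1}\langle v,v'\rangle=O(|V||V'|)$ of $\Delta$ is negligible. Removing the truncation at $\Lambda$ costs at most $\epsilon_\Lambda\mathcal L_T$, where $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$. Indeed, $c''(\sqrt k\langle\xi,\xi'\rangle)$ is integrable and $U'$ is independent of $g'$. Using (11), we arrive at
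$$\begin{aligned}\mathcal Q\ge{}&\mathbb E\,c''(\sqrt k\langle g,g'\rangle)\big[\langle V_T,U'\rangle^2+\langle V_T,U'\rangle\langle U,V_T'\rangle\big]\\&-\sqrt k\,\mathbb E\,c'(\sqrt k\langle g,g'\rangle)\langle V_T,V_T'\rangle-\epsilon_\Lambda\mathcal L_T-o(\mathcal L).\end{aligned}\tag{15}$$

Let $e_l$ and $\tilde e_l$ be the eigenvalues of the kernels $c''(\sqrt k\langle\xi,\xi'\rangle)$ and $\sqrt k\,c'(\sqrt k\langle\xi,\xi'\rangle)$ on $\mathcal H_l(\mathbb S^{k-1})$. They vanish for odd and even $l$, respectively. If $k=1$, only $l=0,1$ occur. If $k\ge2$, the Funk–Hecke formula gives
$$e_{l+2}=\frac{r-2-l}{r-2+l+k}\,e_l,\qquad\tilde e_{l+2}=\frac{r-1-l}{r-1+l+k}\,\tilde e_l.$$
All these ratios have modulus less than $1$. Hence there is $\vartheta<1$ such that $|e_l|\le\vartheta e_0$ for $l\ne0$ and $|\tilde e_l|\le\vartheta\tilde e_1$ for $l\ne1$. Since $\sqrt k\,g_1$ is asymptotically standard Gaussian,
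$$e_0\,\mathbb E|g|^{r-2}\to\beta,\qquad\tilde e_1\,\mathbb E|g|^r\to\beta.$$
In particular, the square term in (15) equals $(\beta+o(1))\mathcal L_T$.

Put $A(g)=\mathbb E[V_T\otimes U\mid g]$ and $f(g)=\mathbb E[V_T\mid g]$. By homogeneity, the other two terms in (15) are quadratic forms of our two kernels in the functions
$$\mathbb E[\,|g|^{r-2}A(g)\mid\xi\,]\qquad\text{and}\qquad\mathbb E[\,|g|^{r-1}f(g)\mid\xi\,],$$
the first of which is paired with its transpose. By (14), the degree $0$ part of the first function is symmetric up to $o(\sqrt{\mathcal L})$, and the degree $1$ part of the second is $o(\sqrt{\mathcal L})$. These parts therefore contribute at least $-o(\mathcal L)$. By Cauchy–Schwarz in $|g|$, the remaining degrees contribute at least
$$-(\vartheta\beta+o(1))\,\mathbb E\,|g|^{r-2}\big(\|A(g)\|_F^2+|f(g)|^2\big)\ge-(\vartheta\beta+o(1))\mathcal L_T.$$
The last step is Bessel's inequality, since $1,U_1,\dots,U_M$ are orthonormal given $g$.

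Thus $\mathcal Q\ge((1-\vartheta)\beta-\epsilon_\Lambda)\mathcal L_T-o(\mathcal L)$. A large fixed $\Lambda$ completes the proof. ∎

### 2.6. The conclusion of the proof of Theorem 1

It remains to treat regime III. Put $\gamma$ in standard position, and let $\delta^2=\alpha^{-1/2}\mathbb E[R|v|^2]>0$. By Hölder's inequality, $\|v\|_P\le C_P\delta$ for $P<2$.

We first show that
$$2\,\mathbb EL\ge(\beta-o(1))\,\alpha\delta^2.\tag{16}$$
Take any sequence of points $\omega$ with $0<|v|\to\nu$. The pair $(\sqrt Ms_0,\langle v/|v|,U'\rangle)$ converges in law to a Gaussian pair $(\mathcal S,\mathcal X)$ with unit variances and covariance $-\nu/2$. In Lemma 2.1, we have $a'/\sigma\to0$ and $R'/\sqrt\alpha\to1$ in probability. Fatou's lemma gives
$$\liminf\frac{2L}{\sqrt\alpha\,R|v|^2}\ge\mathbb E\,\mathcal X^2\int_0^1c''(\mathcal S+a\nu\mathcal X)\,da=\beta.$$
The equality is clear for $\nu=0$. For $\nu>0$, the expectation is $\nu^{-1}\mathbb E\,\mathcal X[c'(\mathcal S+\nu\mathcal X)-c'(\mathcal S)]$. Here $\mathcal S+\nu\mathcal X$ is standard Gaussian and has covariance $\nu/2$ with $\mathcal X$, so integration by parts gives $\beta$. This proves (16).

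Expand
$$\mathcal C(s,t):=c\Big(\frac{h(s)-h(t)}\sigma\Big)\chi(t)=\sum_{j,l}\mathcal C_{jl}\,\varphi_j(s)\psi_l(t).$$
By (4),
$$\mathbb E\,\chi(t)\square=\sum_{j,l\ge1}\mathcal C_{jl}\,\mathsf m_{jl},\qquad\mathsf m_{jl}=\frac{\Theta_{jl}^2}{\sqrt{a_jd_l}},\qquad\Theta_{jl}=\big\|\mathbb E(\mathbf Y_j(x)-\mathbf Y_j(u))\otimes\mathbf Y_l(y)\big\|_F.$$
Termwise integration is legitimate because the Abel means of the continuous function $\mathcal C$ converge uniformly, and the last series converges absolutely by the following lemma. It is proved in Appendix A.3.

**Lemma 2.8.** *In regime III, $\sum_{(j,l)\ne(1,1)}|\mathcal C_{jl}|\,\mathsf m_{jl}=o(\alpha\delta^2)$.*

Linearizing $\mathcal C$ at $t=0$ gives $\mathcal C_{11}=-(\beta+o(1))\sqrt\alpha$. Lemma 2.3, with $T=\mathcal G$, gives
$$\mathsf m_{11}=\sqrt{MN}\,\|\mathbb E\,v\otimes y_A\|_F^2\le\big(\tfrac12+o(1)\big)\sqrt\alpha\,\delta^2.$$
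Combining these facts with (16) and Lemma 2.2, we get $J\ge(\beta/2-o(1))\alpha\delta^2>0$. All three regimes are now excluded, and Theorem 1 follows. ∎

## 3. Failure of Optimality in Low Dimensions

*Proof of Theorem 4.* Fix $m\ge1$ and $d\ge M$. Let $\Upsilon:\mathbb R^d\to\mathbb S^m$ push the standard Gaussian measure forward to the uniform measure.

For $N>d$, put $\tilde y=(y_1,\dots,y_d)$. Let $\mathcal Y$ be the image of $\tilde y$ under the increasing radial map that makes it standard Gaussian, and put $x=\Upsilon(\mathcal Y)$. This defines a coupling. It equals $\gamma_{m,n}$ when $\Upsilon$ is the normalized projection onto the first $M$ coordinates.

Write
$$t=\langle\tilde y,\tilde y'\rangle+\sqrt{(1-|\tilde y|^2)(1-|\tilde y'|^2)}\;\tilde t,$$
where $\tilde t$ is independent of $(\mathcal Y,\mathcal Y')$. As $N\to\infty$, both $\tilde t$ and $N(t-\tilde t)-\langle\mathcal Y,\mathcal Y'\rangle$ tend to $0$ in every $L^P$. Put $\phi(s)=\operatorname{sgn}(s)|h(s)|^{r-1}$. Since $s\ne0$ almost surely, (1) and uniform integrability give
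$$\mathbb E|h(s)-h(t)|^r=\mathbb E|h(s)-h(\tilde t)|^r-\frac rN\big(\mathcal J(\Upsilon)+o(1)\big),\qquad\mathcal J(\Upsilon)=\mathbb E\,\phi(s)\langle\mathcal Y,\mathcal Y'\rangle.$$
The first term does not depend on $\Upsilon$. So it suffices to find a map with larger $\mathcal J$ than the normalized projection.

(a) Take $d=4$ and write $\mathcal Y=(\rho e^{i\psi},z)\in\mathbb C^2$. For $j\equiv1\pmod4$ and $w=\min(1/\rho,\Lambda)$, let $\Upsilon=e^{i\vartheta}$, where
$$\vartheta=\psi+\epsilon w\operatorname{Im}(ze^{-ij\psi}).$$
The angle $\vartheta$ is uniform and independent of $(\rho,ze^{-ij\psi})$. Consequently,
$$\mathbb E[\mathcal Y\mid\vartheta]=\Big(e^{i\vartheta}\,\mathbb E\rho e^{-\epsilon^2w^2/2},\ \ e^{ij\vartheta}j\epsilon\,\mathbb Ewe^{-j^2\epsilon^2w^2/2}\Big).$$

Here $h=\arcsin$, and the $j$th Fourier coefficient of $\phi(\cos\vartheta)$ is $\frac2\pi I_j$, where
$$I_j=\int_0^{\pi/2}a^{p-1}\sin(ja)\,da.$$
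Since $\mathbb E\rho=\mathbb E\rho^{-1}=\sqrt{\pi/2}$, the coefficient of $\epsilon^2$ in $\mathcal J$ tends to $j^2I_j-I_1$ as $\Lambda\to\infty$. It remains to choose $j$ so that this is positive.

If $p=1$, then $I_j=1/j$. If $1<p<2$, then
$$I_j=(p-1)j^{-p}\int_0^{j\pi/2}a^{p-2}\cos a\,da\sim\Gamma(p)\sin(p\pi/2)\,j^{-p}.$$
In both cases $j^2I_j\to\infty$. If $p>2$, two integrations by parts give
$$j^2I_j=(p-1)\Big[(\pi/2)^{p-2}-(p-2)\int_0^{\pi/2}a^{p-3}\sin(ja)\,da\Big].$$
The last integral is positive for $j=1$ and tends to $0$ as $j\to\infty$. Hence $j^2I_j>I_1$ for large $j$.

(b) Take $d=M$. If $\Upsilon$ is odd, then so is $f(x)=\mathbb E[\mathcal Y\mid x]$. As $r\to\infty$, the weight $|\phi(s)|/\mathbb E|\phi(s)|$ concentrates on $s\in\{-1,1\}$. Therefore $\mathcal J(\Upsilon)/\mathbb E|\phi(s)|\to\|f\|_2^2$.

For the normalized projection, $\|f\|_2^2=(\mathbb E|\mathcal Y|)^2<M$. Now let $\Upsilon$ be the odd extension of a measure isomorphism from a Gaussian half-space onto a hemisphere. Then $x$ determines $\mathcal Y$, so $\|f\|_2^2=M$. ∎

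## 4. Conclusions and Perspectives

For $p>q$, the optimal coupling between high-dimensional spheres depends neither on the exponents nor on the choice between the two standard metrics. Each pair of exponents thus provides an infinite family of exactly solved instances, whose values are integrals in at most four variables.

**Question 1.** How fast does the least admissible $m_0(p,q)$ grow with $p$?

**Question 2.** Does Theorem 1 hold for $p\le q$? Theorem 2 gives asymptotic optimality for $p=q$, but our local estimates need strict convexity of the loss.

**Question 3.** What are the optimal couplings between $\mathbb S^1_G$ and $\mathbb S^n_G$ when $q=1$ and $p\ne2$?

## Appendix A. Relegated Proofs

### A.1. Proof of Lemma 2.2

With $W=Y'-X'$, we have
$$\square=c'(Z_0)W+B(X+Y')-B(X)-B(X').$$
The Lipschitz property of the kernel gives $\sigma|X|\le C|v|$ and $\sigma(|X'|+|Y'|)\le C|v'|$. It also gives $\sigma|W|\le C\min(|v|,|v'|)$. Combining the last bound with Taylor's formula, used when $|v|,|v'|\le(1-|s_0|)/8$, we get
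$$\sigma|W|\le C(1-|s_0|)^{-2}|v||v'|.$$
Put $\Pi=(1-|s_0|)^{-C}(1+|s_0-t|^{r-2})$. Since $\sigma^{-1}\le N$, inequalities (1) and (6) imply
$$-\square\le N^C\,\Pi\,\big(\epsilon|v|^2+\epsilon^{-r-2}|v'|^2\big)\qquad(0<\epsilon\le1).$$

By symmetry, it suffices to integrate over $\{R\le R'\}$. There we take $\epsilon=N^{-K_1}R$ and obtain
$$-\square\le N^C\,\Pi\,\big(N^{-K_1}R|v|^2+N^{K_1(r+2)}R^{-r-3}R'|v'|^2\big).$$

Given $y_B$, $y_B'$ and one of $u,u'$, the variable $s_0-t$ has density at most $C\sqrt M/(1-RR')$. Outside $\mathcal G\times\mathcal G$, we have $1-RR'\ge M^{-1/4}$. In regime III, $(1-RR')^{-1}$ has bounded mean in either variable. Since $r-2>-1$, it follows that $\zeta\Pi$ has $L^{1+\kappa}$ norm at most $N^C$ in either variable, uniformly in the other.

The first term therefore contributes at most $N^{C-K_1}\mathbb E[R|v|^2]$. For the second, fix $y'$. The event $\{\zeta\ne0,\ R\le R'\}$ has probability at most $Ce^{-\kappa\sqrt N}$, while each fixed moment of $1/R$ is at most polynomial in $N$. Hölder's inequality and a large $K_1$ finish the proof. ∎

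### A.2. Proof of Lemma 2.7

Let $\Phi$ be a function of $(R,R',s_0,\langle\xi,\xi'\rangle)$. For fixed $R,R'$, it is a kernel on $\mathbb S^{M-1}\times\mathbb S^{k-1}$ that acts by a scalar on each $\mathcal H_j\otimes\mathcal H_l$. Call $j+l$ the *degree*. Since $\theta M\le\min(M,k)$, the spaces of degree at least $i$ have dimension at least $\kappa_i(\theta M)^i$. Their eigenvalues are thus at most $C_i(\theta M)^{-i/2}\|\Phi\|_2$ in modulus.

Suppose that $\Phi$ has no component of degree less than $i$. We claim that for each $P>1$ there is $Q<\infty$ with
$$|\mathbb E\,\Phi\langle V,V'\rangle|\le C(\theta M)^{-i/2}\|\Phi\|_Q\|V\|_P^2.\tag{17}$$
Replace $V$ by $\mathbb E[V\mid y]$, fix $R,R'$, and choose $1<P_1<P_0<\min(P,2)$. On degrees below a fixed $i_1$, (2) gives the required bound from $L^{P_0}$ to $L^{P_0^*}$. The remaining kernel has norm at most $C(\theta M)^{-i_1/2}\|\Phi\|_2$ on $L^2$, and at most $C\|\Phi\|_{P_1^*}$ from $L^{P_1}$ to $L^{P_1^*}$. Interpolate, taking $i_1$ large. Hölder's inequality in $R,R'$ then gives (17).

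(a) Take $\Phi=F-\beta\bar Z_0$, which has bounded moments. Since $\theta M\to\infty$, (17) handles degrees at least $2$.

The pair $(\sqrt Ms_0,\sqrt k\langle\xi,\xi'\rangle)$ is asymptotically standard Gaussian. By (5), $\bar Z_0$ is a linear combination of its two entries, with coefficients $\sqrt\theta+o(1)$ and $-\sqrt\alpha+o(1)$ in probability. Gaussian integration by parts shows that the degree $1$ part of $\Phi$ tends to $0$ in every $L^Q$. So (17) handles it as well.

Finally, for suitable constants $C_1,C_2$,
$$F=c'(\bar Z_0)\big(1+C_1s_0+C_2t+O(\Xi/M)\big).$$
Given $R,R'$, the law of $\bar Z_0$ is symmetric. Thus $\sqrt M\,\mathbb E[\Phi\mid R,R']$ converges to a constant in every $L^Q$. The constant contributes nothing, because $\mathbb EV=0$.

(b) Put $\tilde w=w(\bar Z_0)-\mathbb E[w(\bar Z_0)\mid R,R']$. Given either point in $T$, the subtracted term tends to $\mathbb Ew(\mathcal N)$ in probability, uniformly. So it suffices to prove $\mathbb E\,\tilde w\Delta_T^2=o(\mathcal L_T)$.

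Since $w$ is even, $\tilde w$ has no component of degree below $2$. Its operator norm on $L^2$ is therefore $O(1/M)$. Expand the square of
$$\Delta_T=\langle V_T,U'\rangle+\langle U,V_T'\rangle+\sqrt{\theta M}\langle V_T,V_T'\rangle.$$

The squares of the first two summands contribute $o(\mathcal L_T)$. Indeed, given $\omega\in T$, the variables $\bar Z_0$ and $\langle V/|V|,U'\rangle$ are asymptotically independent.

Write each product involving the third summand as an inner product of tensors. The operator norm bound shows that these products contribute
$$O\big(\mathbb E|V_T|^4+\|V_T\|_4^2\|V_T\|_2\big)=o(\mathcal L_T).$$

The remaining term is $\mathbb E\,\tilde w\langle V_T,U'\rangle\langle U,V_T'\rangle$. Since $|\langle V,u\rangle|\le|V|^2$, we may replace $V_T$ by its component $\mathsf V$ orthogonal to $u$. The term becomes $\mathbb E'\langle\Psi(y'),\mathsf V'\rangle$, where $\Psi(y')=\mathbb E_\omega[\tilde w(y,y')\langle\mathsf V,U'\rangle U]$. With a third independent copy $\omega''$,
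$$\mathbb E|\Psi|^2=\mathbb E\,\langle U,U''\rangle\langle\mathsf V,\mathsf K\mathsf V''\rangle,\qquad\mathsf K=\mathbb E'\big[\tilde w(y,y')\tilde w(y'',y')\,U'\otimes U'\big].$$

The matrix $\mathsf K$ has bounded operator norm. By symmetry, it preserves $\operatorname{span}(u,u'')$ and acts as a scalar $\mathsf k$ on the orthogonal complement. Taking traces gives
$$\mathsf k=\mathbb E'[\tilde w(y,y')\tilde w(y'',y')]+O(1/M).$$
Hence $\mathsf k$ has $L^2$ norm $O(1/M)$ in either variable, uniformly in the other. Also,
$$|\langle\mathsf V,\mathsf K\mathsf V''\rangle|\le|\mathsf k|\big(|\mathsf V|^2+|\mathsf V''|^2\big)+C\,\frac{\langle\mathsf V,u''\rangle^2+\langle\mathsf V'',u\rangle^2}{1-\langle u,u''\rangle^2}.$$
Since $M^{-1/2}\langle U,U''\rangle$ has bounded moments, we conclude that $\mathbb E|\Psi|^2\le CM^{-1/2}\mathcal L_T$. Cauchy–Schwarz finishes the proof. ∎

### A.3. Proof of Lemma 2.8

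**Step 1: the coefficients.** On $[-1,1]\times[-\frac14,\frac14]$, the function $h[s,t]^r$ equals $1+O(|s|+|t|)$ and has bounded $t$-derivative. Hence
$$|\partial_t\mathcal C|\le C\sqrt M\big(1+\sqrt M(|s|+|t|)\big)^r.$$
The odd part of $\mathcal C$ under $(s,t)\mapsto(-s,-t)$ satisfies the same bound without the initial factor $\sqrt M$. Subtracting the values at $t=0$, we obtain, for $l\ge1$,
$$|\mathcal C_{jl}|\le C\sqrt\alpha,\qquad\text{and}\qquad|\mathcal C_{jl}|\le C\sqrt{\alpha/M}\ \text{ if }j+l\text{ is odd}.\tag{18}$$

We will use the following consequences of $a_j=\binom{M+j-2}j+\binom{M+j-3}{j-1}$, and their analogues for $d_l$:

- $a_j\ge\max\{j^{100},(M/2j)^j\}$ and $a_{j+1}\le Ma_j$;
- $\log a_j\asymp M\log(2j/M)$ for $j\ge M$;
- $a_{j+1}/a_j\ge\max\{\frac32,\frac M{2(j+1)}\}$ for $j<M$;
- $a_l/d_l\le2((M+l)/N)^l$.

**Step 2: two bounds on $\Theta_{jl}$.** Fix $P<2$ close to $2$. The number $\Theta_{jl}$ is the supremum of $\mathbb E[f(x,y)-f(u,y)]$ over unit vectors $f\in\mathcal H_j\otimes\mathcal H_l$.

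Let $\Lambda_j=j(j+M-2)/(M-1)\le j^2$. This is the Lipschitz constant of $\varphi_j/\varphi_j(1)$, so $|\mathbf Y_j(x)-\mathbf Y_j(u)|^2\le\Lambda_ja_j|v|^2$. Hölder's inequality and (2) give
$$\mathsf m_{jl}\le Cj^2\min\{2^l,d_l^{1/20}\}\sqrt{a_j/d_l}\;\delta^2.\tag{19}$$

For the second bound, let $\pi_x$ be the heat kernel measure on $\mathbb S^m$ started at $x$, at time $\epsilon/(M-1)$, where $0<\epsilon\le1$. It acts on $\mathcal H_j$ by $e^{-\epsilon\Lambda_j}$. Its density is at most $\sum_ja_je^{-\epsilon j}\le e^{\mathsf D}$, where $\mathsf D=M\log(2/\epsilon)$.

On a compact manifold of nonnegative Ricci curvature, two heat kernel measures at time $\tau$, started at distance $a$ from each other, have relative entropy at most $a^2/(4\tau)$. This is the logarithmic Harnack inequality [BGL01, Wan10]. Thus
$$\mathrm{KL}(\pi_x\|\pi_u)\le CM|v|^2/\epsilon.\tag{20}$$
Relative entropy dominates squared Hellinger distance. By Cauchy–Schwarz, every $f\in\mathcal H_j$, possibly Hilbert-valued, therefore satisfies
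$$|f(x)-f(u)|\le Ce^{\epsilon\Lambda_j}\sqrt{M/\epsilon}\;|v|\Big(\int|f|^2\,d(\pi_x+\pi_u)\Big)^{1/2}.\tag{21}$$

Draw $z$ from $\pi_x$, or from $\pi_u$. Then $z$ is uniform, and the conditional law $\nu$ of $y$ given $z$ has density at most $e^{\mathsf D}$. For $f\in\mathcal H_l(\mathbb S^n)$, (2) with $Q=4+\mathsf D/l$ gives
$$\|f\|_{L^{P^*}(\nu)}\le e^{\mathsf D/Q}\|f\|_Q\le\big(C(1+\mathsf D/l)\big)^{l/2}\|f\|_2.$$

Now let $f\in\mathcal H_j\otimes\mathcal H_l$. Apply (21) to $f(\cdot,y)$, followed by Hölder's and Jensen's inequalities, the last display in $y$, and (2) in $z$. Take $\epsilon=\epsilon_0\min(1,M^2/j^2)$, so that $\epsilon\Lambda_j\le3\epsilon_0\min(j,M)$. If $\epsilon_0$ is small and $P$ is close enough to $2$, we obtain
$$\Theta_{jl}^2\le CMj^2K_j\big(C(1+\mathsf D_j/l)\big)^l\|v\|_P^2,\tag{22}$$
where $(K_j,\mathsf D_j)=(1.01^j,CM)$ for $j\le M$, and $(K_j,\mathsf D_j)=(a_j^{1/20},C\log a_j)$ for $j>M$.

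**Step 3: the pairs $(2,1)$ and $(3,1)$.** We claim that $\Theta_{j1}\le C\sqrt M\,\delta$ for $j=2,3$. Granting this, these pairs contribute $O(\sqrt{\alpha/N}\,\delta^2)=o(\alpha\delta^2)$.

We must bound $\sqrt N\,\mathbb E\langle f(x)-f(u),y\rangle$, where $f=(f_A,f_B)$ has components in $\mathcal H_j$ and $\|f\|_2=1$. Put $\phi(z)=\langle f_A(z),z\rangle$. Since $\mathbb E\phi(x)=\mathbb E\phi(u)$, the contribution of $f_A$ is
$$-\sqrt N\,\mathbb E\,R\langle f_A(x),v\rangle+\sqrt N\,\mathbb E(R-\bar R)\big(\phi(x)-\phi(u)\big).$$
The variable $\sqrt N(R-\bar R)$ has bounded moments, and $|\phi(x)-\phi(u)|\le|f(x)-f(u)|+|f(x)||v|$. By (2), and by (21) with $\epsilon=1$, both terms are $O(\sqrt M\delta)$.

For $f_B$, the proof of (22) bounds the contribution of $\mathcal G^c$ by $CM\|v1_{\mathcal G^c}\|_P=o(\delta)$. For the rest, let $\hat x=u+v1_{\mathcal G}$, and draw $z$ from $\pi_{\hat x}$ with $\epsilon=1$. The law of $z$ has density at most $2$. Since $u$ is independent of $y_B$, convexity of relative entropy and (20) bound the mutual information:
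$$I(y_B;z)\le\mathbb E\,\mathrm{KL}(\pi_{\hat x}\|\pi_u)\le CM\delta^2.$$
We have $\mathbb Ee^{\sqrt N\langle a,y_B\rangle}\le e^{|a|^2/2}$. The variational formula for entropy therefore gives $N\,\mathbb E|\mathbb E[y_B\mid z]|^2\le2I(y_B;z)$. Hence
$$\sqrt N\,\mathbb E\langle f_B(\hat x)-f_B(u),y_B\rangle=e^{\Lambda_j}\sqrt N\,\mathbb E\langle f_B(z),\mathbb E[y_B\mid z]\rangle\le C\sqrt M\,\delta,$$
which proves the claim.

**Step 4: the other pairs with $l\le\kappa_0N$.** Here $\kappa_0$ is a sufficiently small constant.

For $l\ge2$ and $j\le l+1$, use (18) and (19). When $j=l+1$, the parity gain in (18) compensates for the factor $M$ in $a_{l+1}\le Ma_l$. The total contribution is at most
$$C\sqrt\alpha\,\delta^2\sum_{2\le l\le\kappa_0N}l^3\big(C(M+l)/N\big)^{l/2}=O(\alpha^{3/2}\delta^2).$$

For $l+2\le j\le M$, (22) gives
$$\mathsf m_{jl}\le CMj^2\,1.01^j\,(C\alpha)^{l/2}\sqrt{a_l/a_j}\;\delta^2.$$
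Here $\sqrt{a_l/a_j}\le C(l/M)(2/3)^{(j-l)/2}$, with a further factor $M^{-1/2}$ when $l=1$ and $j\ge4$. So these pairs, other than $(3,1)$, contribute $O((\alpha^{3/2}+\alpha M^{-1/2})\delta^2)$.

For $j>M$, we have $(1+\mathsf D_j/l)^l\le C^la_j^{1/10}$. Then (22) gives
$$\mathsf m_{jl}\le CMj^2a_j^{-1/3}(Cl/N)^{l/2}\delta^2.$$
These pairs contribute $O(\sqrt{\alpha/N}\,\delta^2)$.

**Step 5: the pairs with $l>\kappa_0N$.** First suppose that $a_j^2\le d_l$. Then $j\le d_l^{1/200}$, and (19) gives $\mathsf m_{jl}\le Cj^2d_l^{-1/5}\delta^2$. The sum over these pairs is $O(N^{-2}\delta^2)$.

Now suppose that $a_j^2>d_l$. Since $\log d_l\ge\kappa N\log(2+l/N)$ and $\alpha\to0$, we have $j>l$ and $j/M\ge e^{\kappa/\alpha}$. Consequently $j/N\to\infty$ uniformly, and $a_j\le(j/N)^{CM}$. It suffices to prove that, for these pairs,
$$\mathsf m_{jl}\le Cj^4\delta^2\qquad\text{and}\qquad|\mathcal C_{jl}|\le C_Kj^{-K}\ \text{ for every fixed }K.\tag{23}$$

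For the first bound, write
$$\mathsf m_{jl}=\mathbb E\,\psi_l(t)\big[\varphi_j(s)-\varphi_j(s_1)-\varphi_j(s_2)+\varphi_j(s_0)\big].$$
Apply (21) in both variables, with $\epsilon=1/\Lambda_j$. The bracket is then at most $CMj^2|v||v'|\Psi$ in modulus, where $\Psi$ is symmetric and $\mathbb E'\Psi^2\le C$. Also,
$$2|v||v'|\le R|v|^2/R'+R'|v'|^2/R.$$
Finally, $\|f/R\|_2\le C(l+N)\|f\|_2$ for $f\in\mathcal H_l(\mathbb S^n)$. This follows by applying Hardy's inequality in the variable $y_A$ to $f(y)e^{-|y|^2/4}$, with $f$ extended as a homogeneous polynomial. Cauchy–Schwarz in $\omega'$ now gives the first bound in (23).

For the second bound, split $\mathcal C$ using the cutoff $\chi(s/3)$.

The outer part $(1-\chi(s/3))\mathcal C$ is supported where $|s|\ge\frac38$ and $|t|\le\frac14$. Its $i$th derivative in $s$ is $O(\sigma^{-r}(1-|s|)^{-i})$. Applying the operator $(1-s^2)\partial_s^2-(M-1)s\partial_s$ a fixed number $K$ of times leaves its $L^2$ norm bounded, because $\mathbb P(|s|\ge\frac38)\le Ce^{-\kappa M}$. Boundary terms vanish for large $M$, so integration by parts shows that its coefficients are $O(j^{-2K})$.

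The inner part is $\sigma^{-r}|s-t|^r$ times a fixed smooth compactly supported function. Its Fourier transform is therefore bounded by
$$C_K\,\sigma^{-r}(1+|\lambda_1|)^{-2}(1+|\lambda_1+\lambda_2|)^{-K}.$$
We distinguish three ranges of frequencies.

- If $|\lambda_1|\le j/10$, Taylor's formula gives $|\mathbb E\,\varphi_j(s)e^{i\lambda_1s}|\le|\lambda_1|^j/j!\le(e/10)^j$.
- If $|\lambda_2|\ge j/20$, the Bessel function formula for the Fourier transform of a spherical harmonic gives
$$|\mathbb E\,\psi_l(t)e^{i\lambda_2t}|=\sqrt{d_l}\,\Gamma(\tfrac N2)\Big(\frac2{|\lambda_2|}\Big)^{\frac N2-1}\big|J_{l+\frac N2-1}(|\lambda_2|)\big|\le a_j\Big(\frac{20N}j\Big)^{\frac N2-1}\le\Big(\frac jN\Big)^{-N/4}.$$
- In the remaining range, $|\lambda_1+\lambda_2|\ge j/20$.

Since $\sigma^{-r}\le j^r$ and $K$ is arbitrary, each range contributes $O(j^{-K})$ for every fixed $K$. This proves (23) and the lemma. ∎
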